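\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\dn}{\partial_{\bf n}}
\newcommand{\hb}{\widehat{\beta}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\begin{center}
{\LARGE Sharp rates for the vanishing diffusion limit\\[0.2cm]
in the viscous Cahn--Hilliard equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

{\small\noindent{\bf Abstract:}
We study the convergence of a viscous Cahn--Hilliard system, with a prescribed boundary flux, to a regularized forward-backward parabolic equation as the diffusion coefficient $\delta$ tends to $0$. No growth condition is imposed on the convex part of the potential. For an arbitrary maximal monotone graph and data in $H^s$, $0<s\le1$, the $L^2$ error is of order $\delta^{s/2}$. For a class containing the polynomial, logarithmic and double obstacle potentials, it is of order $\delta^{s/2}$ if $s<3/2$, of order $\delta^{3/4}|\log\delta|^{1/2}$ if $s=3/2$, and of order $\delta^{3/4}$ if $s>3/2$. All these rates are optimal, and for general graphs the exponent $1/2$ cannot be exceeded even with $H^2$ data. The exponent previously known was $1/4$.}

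\section{Introduction}

This paper concerns the limit $\delta\searrow0$ in the viscous Cahn--Hilliard problem
\begin{gather}
\dt y-\Delta w=0\quad\text{in }Q:=\Omega\times(0,T),\label{i1}\\
w\in\tau\dt y-\delta\Delta y+\beta(y)+\lambda\pi(y)-g\quad\text{in }Q,\label{i2}\\
\dn w=h,\quad\delta\,\dn y=0\quad\text{on }\Sigma:=\Gamma\times(0,T),\label{i3}\\
y(0)=y_0\quad\text{in }\Omega.\label{i4}
\end{gather}
The set $\Omega\subset\R^3$ is a smooth bounded domain with boundary $\Gamma$. The unknowns are the order parameter $y$ and the chemical potential $w$. The viscosity $\tau>0$ is fixed, and $\lambda$, $g$, $h$ are given functions of space and time. Because of the flux $h$, the mean value of $y$ may vary in time.

The derivative of the double-well potential is split into a maximal monotone graph $\beta$ and a Lipschitz perturbation $\pi$. In the three classical models $\pi$ is linear and
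\begin{equation}\label{classical}
\beta(r)=r^3,\qquad\beta(r)=\log\frac{1+r}{1-r},\qquad\text{or}\qquad\beta=\partial I_{[-1,1]},
\end{equation}
where $I_{[-1,1]}$ is the indicator function of convex analysis.

For $\delta>0$ the model goes back to Cahn and Hilliard \cite{CH} and, with viscosity, to Novick-Cohen \cite{NC}. For $\delta=0$ it is the viscous regularization of a forward-backward equation studied by Novick-Cohen and Pego \cite{NP}; see also \cite{Tom,BCT}. Singular limits between such models are considered in \cite{BST}.

Our starting point is the work of Colli and Scarpa \cite{CS}. They proved that the solutions of \eqref{i1}--\eqref{i4} converge when $\beta=\partial\hb$ is defined on all of $\R$ and satisfies $|\beta|\le C(1+\hb)$, which excludes the last two graphs in \eqref{classical}. They also obtained an error estimate of order $\delta^{1/4}$ in $L^\infty(0,T;L^2(\Omega))$. Bonetti, Colli, Scarpa and Tomassetti \cite{BCST} treated a doubly nonlinear variant with a Dirichlet condition for $w$. They allow singular $C^2$ potentials, for solutions that stay away from the singularities, and obtain the order $\delta^{1/4}$ in $H^1(0,T;L^2(\Omega))$. Colli, Fukao and Scarpa \cite{CFS1,CFS2} reach the order $\delta^{1/2}$ in a different limit, where a surface diffusion vanishes and the bulk diffusion is kept.

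We remove the growth condition and determine the optimal rates. For data with $s$ derivatives in $L^2$ they are given by
\begin{equation}\label{omega}
\omega_s(\delta):=
\begin{cases}
\delta^{s/2}&\text{if }0<s<3/2,\\
\delta^{3/4}(1+|\log\delta|)^{1/2}&\text{if }s=3/2,\\
\delta^{3/4}&\text{if }s>3/2.
\end{cases}
\end{equation}
The range $s\le1$ holds for every graph. The range $s>1$ requires a structural condition, which the three graphs \eqref{classical} satisfy. It needs no separation of the solution from the endpoints of $D(\beta)$.

For $s\le1$ we use a doubling of variables in the spirit of Kuznetsov \cite{Kuz}, with the Neumann resolvent as a kernel. For $s>1$ one has to propagate more than one derivative through a possibly multivalued graph. The threshold $3/2$ for truncation operators is known from \cite{BM,Osw,Sav}, and we borrow from Bourdaud, Lanza de Cristoforis and Sickel \cite{BLS} the idea of measuring the $2$-variation of the derivative. Mere boundedness of truncations does not suffice for an evolution problem, since the resolvent of $\beta$ is in effect iterated infinitely often. We therefore construct seminorms that these resolvents do not increase at all.

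The results are stated in Section~\ref{results}. Section~\ref{convergence} deals with existence and convergence, Section~\ref{errors} with the error estimates, and Section~\ref{optimal} with their optimality.

\section{Main results}\label{results}

We set
\[
H:=L^2(\Omega),\qquad V:=H^1(\Omega),\qquad W:=\{v\in H^2(\Omega):\dn v=0\},
\]
and write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of $H$. The mean value of $v$ is $v_\Omega$, and $Pv:=v-v_\Omega$. Let $A:=-\Delta$ with domain $W$, and let $\mathcal N$ be its inverse on $PH$. We shall use the operators
\[
B:=\tau I+\mathcal NP,\qquad R_\delta:=(I+\delta A)^{-1},\qquad S_\delta:=I-R_\delta=\delta AR_\delta .
\]
They are bounded, self-adjoint and commute with each other. Moreover $B\ge\tau I$, $0\le R_\delta\le I$, and $R_\delta$ preserves mean values.

The following assumptions are in force throughout:
\begin{gather}
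\hb:\R\to[0,+\infty]\text{ is convex and l.s.c.},\quad\hb(0)=0,\quad\beta:=\partial\hb,\label{a1}\\
\pi:\R\to\R\text{ has Lipschitz constant }C_\pi,\quad\pi(0)=0,\label{a2}\\
\lambda\in L^\infty(Q),\quad g\in L^2(Q),\quad h\in L^2(\Sigma),\quad y_0\in H,\quad\Phi(y_0)<\infty,\label{a3}\\
M(t):=(y_0)_\Omega+\frac1{|\Omega|}\int_0^t\!\!\int_\Gamma h\ \in\ \inte D(\beta)\quad\text{for all }t\in[0,T].\label{a4}
\end{gather}
Here $\Phi(v):=\int_\Omega\hb(v)$, and we put $L:=C_\pi\|\lambda\|_{L^\infty(Q)}$. Condition \eqref{a4} is the usual requirement on the mean value for singular potentials. It is void when $D(\beta)=\R$, as in \cite{CS}. For $\delta\in(0,1]$ we take initial data $y_{0,\delta}\in V$ such that
\begin{equation}\label{a5}
(y_{0,\delta})_\Omega=(y_0)_\Omega,\quad\lim_{\delta\searrow0}\|y_{0,\delta}-y_0\|=0,\quad\sup_\delta\bigl(\delta\|\nabla y_{0,\delta}\|^2+\Phi(y_{0,\delta})\bigr)<\infty .
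\end{equation}
The choice $y_{0,\delta}=R_\delta y_0$, made in \cite{CS}, is always admissible. We also set $y_{0,0}:=y_0$.

For $\delta\in[0,1]$, a \emph{solution} is a triplet
\[
(y_\delta,w_\delta,\xi_\delta)\in H^1(0,T;H)\times L^2(0,T;V)\times L^2(Q),
\]
with $y_\delta\in L^2(0,T;W)$ if $\delta>0$, such that $y_\delta(0)=y_{0,\delta}$ and
\begin{gather}
(\dt y_\delta,v)+\int_\Omega\nabla w_\delta\cdot\nabla v=\int_\Gamma hv\quad\text{for all }v\in V,\text{ a.e. in }(0,T),\label{p1}\\
w_\delta=\tau\dt y_\delta+\delta Ay_\delta+\xi_\delta+\lambda\pi(y_\delta)-g,\quad\xi_\delta\in\beta(y_\delta)\quad\text{a.e. in }Q.\label{p2}
\end{gather}
A solution for $\delta=0$ is denoted by $(y,w,\xi)$. The letters $C$ and $c$ stand for positive constants that may depend on the data but not on $\delta$.

\begin{thm}\label{thm1}
For every $\delta\in[0,1]$ there is a solution such that
\begin{equation}\label{unif}
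\|y_\delta\|_{H^1(0,T;H)}+\|w_\delta\|_{L^2(0,T;V)}+\|\xi_\delta\|_{L^2(Q)}+\|\delta Ay_\delta\|_{L^2(Q)}\le C,
\end{equation}
and $y_\delta$, $\nabla w_\delta$ are uniquely determined. As $\delta\searrow0$,
\[
y_\delta\to y\quad\text{strongly in }C^0([0,T];H)\text{ and weakly in }H^1(0,T;H).
\]
Every weak limit point $(w,\xi)$ of $(w_\delta,\xi_\delta)$ completes $y$ to a solution for $\delta=0$. If $y_{0,\delta}=R_\delta y_0$, then also
\begin{equation}\label{strong}
\dt y_\delta\to\dt y,\quad\nabla w_\delta\to\nabla w,\quad\delta Ay_\delta\to0\quad\text{strongly in }L^2(Q).
\end{equation}
\end{thm}

For $s\in(0,2]$ we say that the data satisfy $(\mathrm H_s)$ if
\[
y_0\in H^s(\Omega),\qquad g\in L^2(0,T;H^s(\Omega)),
\]
and, in addition,
\begin{itemize}
\item $t\mapsto\|\lambda(t)\|_{C^{0,s}(\overline\Omega)}$ belongs to $L^2(0,T)$, if $s\le1$;
\item $t\mapsto\|\lambda(t)\|_{C^{1,1/2}(\overline\Omega)}$ belongs to $L^2(0,T)$, if $s>1$;
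\item $h\in L^2(0,T;H^{s-3/2}(\Gamma))$, if $s>3/2$.
\end{itemize}

\begin{thm}\label{thm2}
Let $0<s\le1$ and assume $(\mathrm H_s)$. Then, for all $\delta\in(0,1]$,
\[
\|y_\delta-y\|_{C^0([0,T];H)}\le C\bigl(\delta^{s/2}+\|y_{0,\delta}-y_0\|\bigr).
\]
\end{thm}

\begin{rmk}\label{rmkCS}
The conditions on $\lambda,g,h$ in $(\mathrm H_1)$ are those of the error estimate in \cite{CS}. Under these conditions, and with $y_0$ merely in $H$, our proof gives
\[
\|y_\delta-y\|_{C^0([0,T];H)}\le C\bigl(\delta^{1/2}+\|y_{0,\delta}-y_0\|+\delta^{1/2}\|\nabla y_{0,\delta}\|\bigr).
\]
The Gronwall argument of \cite[Section~5.1]{CS} uses a bound on $\delta^{1/2}\|\nabla y_{0,\delta}\|^2$. With that bound we recover the estimate of \cite{CS} for every graph. For $y_0\in V$ the order improves from $1/4$ to $1/2$.
\end{rmk}

To go beyond $s=1$, we recall the $2$-variation of a function $\eta:\R\to\R$,
\[
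\var(\eta):=\sup\Bigl\{\Bigl(\sum_{i=0}^{n-1}|\eta(r_{i+1})-\eta(r_i)|^2\Bigr)^{1/2}:\ n\ge1,\ r_0<\dots<r_n\Bigr\}.
\]
It is finite if $\eta$ has bounded variation, or if $\eta$ is $\frac12$-H\"older continuous and locally constant outside a bounded interval. Let $(a,b):=\inte D(\beta)$. Our structural condition is the following.
\begin{itemize}
\item[(S)] We have $\beta=\beta_1+\beta_2$. The graph $\beta_1$ is maximal monotone, single-valued on $(a,b)$, concave on $(a,r_*]$ and convex on $[r_*,b)$ for some $r_*\in(a,b)$. The function $\beta_2$ is Lipschitz continuous on $\R$, with $\beta_2(0)=0$. The derivatives $\beta_2'$ and $\pi'$ agree a.e. with functions of finite $2$-variation.
\end{itemize}
The graphs \eqref{classical}, with $\pi$ linear, satisfy (S) with $\beta_2=0$ and $r_*=0$.

\begin{thm}\label{thm3}
Let $1<s\le2$ and assume {\rm(S)} and $(\mathrm H_s)$. Then $y\in L^\infty(0,T;V)$ and, for all $\delta\in(0,1]$,
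\[
\|y_\delta-y\|_{C^0([0,T];H)}+\delta^{1/2}\|\nabla(y_\delta-y)\|_{L^2(Q)}\le C\bigl(\omega_s(\delta)+\|y_{0,\delta}-y_0\|\bigr).
\]
\end{thm}

In both theorems the term $\|y_{0,\delta}-y_0\|$ can be dropped if $y_{0,\delta}=R_\delta y_0$, since we shall see that $\|S_\delta y_0\|\le C\omega_s(\delta)$. For $s\ge1$ one may also take $y_{0,\delta}=y_0$.

When the solutions are separated from the singularities, the same rates hold in norms of the type considered in \cite{BCST}.

\begin{cor}\label{cor}
In the setting of Theorem~\ref{thm2} or Theorem~\ref{thm3}, let $y_{0,\delta}=R_\delta y_0$. Suppose that all $y_\delta$, $\delta\in[0,1]$, take values in a compact interval $K\subset(a,b)$ on which $\beta$ is single-valued and Lipschitz continuous. Then
\[
\|y_\delta-y\|_{H^1(0,T;H)}+\|w_\delta-w\|_{L^2(0,T;V)}\le C\omega_s(\delta).
\]
\end{cor}

Our last result shows that the rates are sharp, already in the weaker norm of $L^2(Q)$.

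\begin{thm}\label{thm4}
Let $y_{0,\delta}=R_\delta y_0$, and let $\gamma:(0,1]\to(0,\infty)$ be any function tending to $0$ as $\delta\searrow0$.
\begin{enumerate}
\item[\rm(i)] Let $\lambda$ be constant and $h=0$. Suppose that $0\in(a,b)$ and that $\beta,\pi$ are smooth near $0$. For every $s\in(0,2]$ there are $y_0,g$ satisfying $(\mathrm H_s)$ such that
\[
\limsup_{\delta\searrow0}\frac{\|y_\delta-y\|_{L^2(Q)}}{\gamma(\delta)\,\omega_s(\delta)}=+\infty .
\]
\item[\rm(ii)] Assume {\rm(S)}, $(\mathrm H_2)$ and $\pm\|y_0\|_{L^\infty(\Omega)}\in(a,b)$. If $\dn y_0\not\equiv0$, then $\|y_\delta-y\|_{L^2(Q)}\ge c\,\delta^{3/4}$ for all small $\delta$.
\item[\rm(iii)] Let $0\le\alpha<1/2$, $\pi=0$ and $\lambda=0$. There are $\beta\in C^1(\R)$ and data satisfying $(\mathrm H_2)$ such that $1\le\beta'\le3$, the function $\beta'-2$ has compact support and is $\alpha$-H\"older continuous, and
\[
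\limsup_{\delta\searrow0}\frac{\|y_\delta-y\|_{L^2(Q)}}{\gamma(\delta)\,\delta^{(1+\alpha)/2}}=+\infty .
\]
\end{enumerate}
\end{thm}

\begin{rmk}
Parts (i) and (ii) apply to each graph in \eqref{classical}. Part (iii) with $\alpha=0$ shows that $1/2$ is the best exponent valid for all graphs. A function $\beta$ as in (iii) with $\alpha=1/2$ would satisfy (S), so (S) is sharp on the H\"older scale. We do not claim that (S) characterizes the graphs for which Theorem~\ref{thm3} holds.
\end{rmk}

\section{The convergence result}\label{convergence}

\subsection{The resolvent and a reduced equation}

Let $\beta_\eps$ and $\hb_\eps$ be the Yosida and Moreau regularizations of $\beta$ and $\hb$, and let $\Phi_\eps(v):=\int_\Omega\hb_\eps(v)$. As in \cite[Section~3.1]{CS}, for $v\in H$ we have
\[
\Phi_\eps(R_\delta v)-\Phi_\eps(v)\le(\beta_\eps(R_\delta v),R_\delta v-v)=-\delta\int_\Omega\beta_\eps'(R_\delta v)|\nabla R_\delta v|^2\le0 .
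\]
By monotone convergence,
\begin{equation}\label{jensen}
\Phi(R_\delta v)\le\Phi(v).
\end{equation}
Taking for $\hb$ the indicator function of an interval, we see that $R_\delta$ does not increase the $L^\infty$ norm. Furthermore, if $v\in W$, $\zeta\in H$ and $\zeta\in\beta(v)$ a.e., then \eqref{jensen} gives $(\zeta,S_\sigma v)\ge0$. Dividing by $\sigma$ and letting $\sigma\searrow0$, we obtain
\begin{equation}\label{sign}
(\zeta,Av)\ge0 .
\end{equation}

We introduce the quadratic form
\begin{equation}\label{q}
q_\delta(v):=(S_\delta v,v)=\|S_\delta v\|^2+\delta\|\nabla R_\delta v\|^2=\min_{z\in V}\bigl(\|v-z\|^2+\delta\|\nabla z\|^2\bigr).
\end{equation}
It satisfies $q_\delta(v)\le\|v\|^2$, and $q_\delta(v)\to0$ as $\delta\searrow0$ for each $v\in H$. In particular, $R_\delta y_0$ fulfils \eqref{a5} and $\delta\|\nabla R_\delta y_0\|^2\to0$. For $0<s\le1$ we have $H^s(\Omega)=D(A^{s/2})$ and $x/(1+x)\le x^s$ for $x\ge0$. Hence
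\begin{equation}\label{qs}
q_\delta(v)\le C\delta^s\|v\|_{H^s(\Omega)}^2,\qquad0<s\le1 .
\end{equation}

Next, let $w_h(t)\in PV$ solve $\int_\Omega\nabla w_h\cdot\nabla v=\int_\Gamma h\,Pv$ for all $v\in V$. By elliptic regularity and interpolation \cite{LM},
\begin{equation}\label{wh}
\|w_h\|_{H^s(\Omega)}\le C\|h\|_{H^{s-3/2}(\Gamma)},\qquad1\le s\le2 .
\end{equation}
Given the initial condition, \eqref{p1} is equivalent to
\begin{equation}\label{wrep}
(y_\delta)_\Omega=M,\qquad Pw_\delta=w_h-\mathcal NP\dt y_\delta .
\end{equation}
With $G:=g+w_h$, the equation in \eqref{p2} then reads
\begin{equation}\label{red}
B\dt y_\delta+\delta Ay_\delta+\xi_\delta=G-\lambda\pi(y_\delta)+(w_\delta)_\Omega .
\end{equation}

\subsection{Existence and uniform estimates}

Fix $\delta\in[0,1]$ and $\eps\in(0,1)$. We look for $z_\eps=M+u_\eps$, with $u_\eps(t)\in PH$, such that
\begin{equation}\label{app}
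B\dt u_\eps+\delta Au_\eps+P\beta_\eps(z_\eps)=P\bigl(G-\lambda\pi(z_\eps)\bigr),\qquad u_\eps(0)=Py_{0,\delta}.
\end{equation}
On $PH$, with the scalar product $(B\,\cdot,\cdot)$, the operator $\delta B^{-1}A$ is self-adjoint and nonnegative. Its form domain is $PV$ if $\delta>0$. The remaining terms are Lipschitz continuous in $u_\eps$. The contraction principle thus gives a unique solution, with $\dt u_\eps,\,\delta Au_\eps\in L^2(Q)$. The constants below are independent of $\eps$ too.

We use a standard device for singular potentials (cf.\ \cite{KNP,MZ}). By \eqref{a4} there is $c_0>0$ such that the values $M(t)\pm c_0$ stay in a compact subset of $\inte D(\beta)$. Hence
\[
\beta_\eps(r)(M\pm c_0-r)\le\hb_\eps(M\pm c_0)\le C,
\]
that is, $\beta_\eps(r)(r-M)\ge c_0|\beta_\eps(r)|-C$ for all $r\in\R$. Testing \eqref{app} by $u_\eps$ yields
\[
(B\dt u_\eps,u_\eps)+c_0\|\beta_\eps(z_\eps)\|_{L^1(\Omega)}\le C+\|G-\lambda\pi(z_\eps)\|\,\|u_\eps\| .
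\]
The Gronwall lemma bounds $z_\eps$ in $C^0([0,T];H)$. The same inequality then gives
\begin{equation}\label{L1}
\|\beta_\eps(z_\eps)\|_{L^1(\Omega)}\le C\bigl(1+\|G\|+\|\dt u_\eps\|\bigr)\quad\text{a.e. in }(0,T).
\end{equation}
Testing by $\dt u_\eps=\dt z_\eps-M'$, we find
\begin{align}
&(B\dt u_\eps,\dt u_\eps)+\frac d{dt}\Bigl(\frac\delta2\|\nabla z_\eps\|^2+\Phi_\eps(z_\eps)\Bigr)\nonumber\\
&\qquad=M'\int_\Omega\beta_\eps(z_\eps)+\bigl(G-\lambda\pi(z_\eps),\dt u_\eps\bigr).\label{energy}
\end{align}
By \eqref{L1}, the right-hand side is at most $\frac\tau2\|\dt u_\eps\|^2+C(1+|M'|^2+\|G\|^2)$. So \eqref{a5} shows that $\dt u_\eps$ is bounded in $L^2(Q)$.

By comparison in \eqref{app}, the sum $\delta Au_\eps+P\beta_\eps(z_\eps)$ is bounded in $L^2(Q)$. Its two terms have a nonnegative scalar product, so each of them is bounded. Together with \eqref{L1}, this bounds $\beta_\eps(z_\eps)$ in $L^2(Q)$.

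We now recall the inequality
\[
(\beta_\eps(r)-\beta_{\eps'}(r'))(r-r')\ge-(\eps+\eps')|\beta_\eps(r)\beta_{\eps'}(r')| .
\]
Testing the difference of two equations \eqref{app} by $u_\eps-u_{\eps'}$, we obtain $\|z_\eps-z_{\eps'}\|^2_{C^0([0,T];H)}\le C(\eps+\eps')$. Let $y_\delta$ be the limit of $z_\eps$, and let $\xi_\delta$ be a weak limit point of $\beta_\eps(z_\eps)$. Then $\xi_\delta\in\beta(y_\delta)$ by maximal monotonicity.

Define $(w_\delta)_\Omega$ by taking mean values in \eqref{red}, and $Pw_\delta$ by \eqref{wrep}. This gives a solution satisfying \eqref{unif}. Uniqueness of $y_\delta$ follows by testing the difference of two equations \eqref{red} by the difference of the solutions, which has zero mean. Uniqueness of $\nabla w_\delta$ then follows from \eqref{wrep}.

\subsection{The comparison estimate}

From now on we write $e:=y_\delta-y$.

\begin{prop}\label{doubling}
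Let $F:=G-\lambda\pi(y)$. There is a constant $C$, depending only on $\Omega,T,\tau,L$, such that for all $\delta\in(0,1]$ and $t\in[0,T]$
\begin{equation}\label{comp}
\|e(t)\|^2+q_\delta(y(t))\le C\Bigl(\|e(0)\|^2+q_\delta(y_0)+\int_0^tq_\delta(F)\Bigr).
\end{equation}
\end{prop}

\begin{proof}
We omit the index $\delta$ from $R_\delta,S_\delta,q_\delta$ and consider
\begin{align*}
\Lambda&:=(By_\delta,y_\delta)+(By,y)-2(BRy_\delta,y)\\
&\phantom{:}=(BRe,e)+(BSy_\delta,y_\delta)+(BSy,y).
\end{align*}
As the operators commute, $\Lambda$ is comparable to $(Re,e)+q(y_\delta)+q(y)$. We also have
\[
\|e\|^2=(Re,e)+q(e)\le(Re,e)+2q(y_\delta)+2q(y),\qquad q(y_\delta)\le2q(y)+2\|e\|^2 .
\]
It follows that
\begin{equation}\label{equiv}
c\bigl(\|e\|^2+q(y_\delta)+q(y)\bigr)\le\Lambda\le C\bigl(\|e\|^2+q(y)\bigr).
\end{equation}

Test \eqref{red} by $y_\delta-Ry$, test the corresponding equation for $\delta=0$ by $y-Ry_\delta$, and add. Both test functions have zero mean, so the terms $(w_\delta)_\Omega$ and $w_\Omega$ disappear. The time derivatives add up to $\Lambda'/2$. By \eqref{jensen},
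\[
(\xi_\delta,y_\delta-Ry)+(\xi,y-Ry_\delta)\ge\Phi(y_\delta)-\Phi(Ry)+\Phi(y)-\Phi(Ry_\delta)\ge0 .
\]
The diffusion term satisfies
\[
\delta\int_\Omega\nabla y_\delta\cdot\nabla(y_\delta-Ry)\ge-\frac\delta4\|\nabla Ry\|^2\ge-\frac14q(y).
\]
Finally, the right-hand sides add up to
\begin{align*}
&(F,Sy_\delta)+(F,Sy)+\bigl(\lambda\pi(y)-\lambda\pi(y_\delta),e+Sy\bigr)\\
&\qquad\le q(F)^{1/2}\bigl(q(y_\delta)^{1/2}+q(y)^{1/2}\bigr)+L\|e\|\bigl(\|e\|+q(y)^{1/2}\bigr).
\end{align*}
Therefore $\Lambda'\le C\Lambda+Cq(F)$, and we conclude by the Gronwall lemma and \eqref{equiv}.
\end{proof}

\subsection{The passage to the limit}

The right-hand side of \eqref{comp} tends to $0$ by dominated convergence. Thus $y_\delta\to y$ in $C^0([0,T];H)$. By \eqref{unif}, $\dt y_\delta\rightharpoonup\dt y$ and $\delta Ay_\delta\rightharpoonup0$ in $L^2(Q)$. Any weak limit point of $(w_\delta,\xi_\delta)$ then satisfies \eqref{p1}--\eqref{p2} with $\delta=0$, the inclusion being a consequence of the strong convergence of $y_\delta$.

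Let now $y_{0,\delta}=R_\delta y_0$. We test \eqref{red} by $P\dt y_\delta$ and use the chain rule \cite[Lemme~3.3]{Bre}. For every $\delta\in[0,1]$ we obtain
\begin{align*}
&\int_0^T(BP\dt y_\delta,P\dt y_\delta)+\frac\delta2\|\nabla y_\delta(T)\|^2+\Phi(y_\delta(T))\\
&\qquad=\frac\delta2\|\nabla y_{0,\delta}\|^2+\Phi(y_{0,\delta})+\int_QM'\xi_\delta+\int_0^T\bigl(G-\lambda\pi(y_\delta),P\dt y_\delta\bigr).
\end{align*}
Consider a subsequence along which $(w_\delta,\xi_\delta)$ converges weakly. The upper limit of the right-hand side does not exceed the right-hand side for the limit solution. Since $\Phi$ is lower semicontinuous, the same is true of the first integral on the left. Hence $\dt y_\delta\to\dt y$ strongly, and so does $\nabla w_\delta$ by \eqref{wrep}.

Now \eqref{red} shows that $\delta Ay_\delta+P\xi_\delta$ converges strongly in $L^2(Q)$. By \eqref{sign},
\[
\|\delta Ay_\delta\|_{L^2(Q)}^2\le\int_0^T(\delta Ay_\delta+P\xi_\delta,\delta Ay_\delta)\to0 .
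\]
The limits in \eqref{strong} do not depend on the subsequence, so Theorem~\ref{thm1} is proved.

\section{Asymptotic error estimates}\label{errors}

\subsection{The estimate for arbitrary graphs}

Let $0<s\le1$. If $f$ has Lipschitz constant $C_f$, the choice $z=f(R_\delta v)$ in \eqref{q} gives
\begin{equation}\label{qf}
q_\delta(f(v))\le C_f^2\,q_\delta(v).
\end{equation}
By extending $\lambda(t)$ and mollifying at scale $\delta^{1/2}$, we find $\tilde\lambda$ with $\|\tilde\lambda\|_{L^\infty}\le C\|\lambda\|_{L^\infty(Q)}$ and
\[
\|\lambda(t)-\tilde\lambda\|_{L^\infty}+\delta^{1/2}\|\nabla\tilde\lambda\|_{L^\infty}\le C\delta^{s/2}\|\lambda(t)\|_{C^{0,s}} .
\]
The choice $z=\tilde\lambda R_\delta v$ in \eqref{q} then gives
\begin{equation}\label{ql}
q_\delta(\lambda(t)v)\le Cq_\delta(v)+C\delta^s\|\lambda(t)\|_{C^{0,s}}^2\|v\|^2 .
\end{equation}
Combining \eqref{qs}, \eqref{qf} and \eqref{ql}, we obtain
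\[
q_\delta(F)\le Cq_\delta(y)+C\delta^s\bigl(\|G\|_{H^s(\Omega)}^2+\|\lambda\|_{C^{0,s}}^2\bigr),
\]
where the last bracket is integrable in time. Proposition~\ref{doubling} and the Gronwall lemma yield
\begin{equation}\label{low}
\sup_{[0,T]}\bigl(\|e\|^2+q_\delta(y)\bigr)\le C\bigl(\|e(0)\|^2+q_\delta(y_0)+\delta^s\bigr).
\end{equation}
Theorem~\ref{thm2} follows from \eqref{qs}. Remark~\ref{rmkCS} follows by taking $v=y_0$ and $z=y_{0,\delta}$ in \eqref{q}.

\subsection{Estimates for the $2$-variation}

The functional $\var$ is a seminorm. It satisfies Minkowski's inequality for integrals and
\begin{equation}\label{prod}
\var(\eta_1\eta_2)\le\sup|\eta_1|\var(\eta_2)+\sup|\eta_2|\var(\eta_1).
\end{equation}
Moreover, $\sup|\eta|\le\var(\eta)$ if $\eta$ has compact support. Part (b) of the next lemma is a form of the composition estimate of \cite{BLS}. In part (a) it is essential that the constant equals $1$.

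\begin{lem}\label{oneD}
Let $z\in C^1_c(\R)$.
\begin{enumerate}
\item[\rm(a)] If $\theta$ is the characteristic function of an interval, then $\var(\theta(z)z')\le\var(z')$.
\item[\rm(b)] For every $\theta:\R\to\R$ we have $\var(\theta(z)z')\le(\sup|\theta|+\var(\theta))\var(z')$.
\item[\rm(c)] If $z\in C^2_c(\R)$, then $\var(z')^2\le4\|z'\|_{L^2(\R)}\|z''\|_{L^2(\R)}$.
\item[\rm(d)] If $\eta$ has compact support, $v\in H^1(\R)$ and $\rho>0$, then
\[
\Bigl|\int_\R\eta v'\Bigr|\le\var(\eta)\bigl(\rho^{1/2}\|v'\|_{L^2(\R)}+\rho^{-1/2}\|v\|_{L^2(\R)}\bigr).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Fix $r_0<\dots<r_n$, and call $r_i$ good if $\theta(z(r_i))=1$. We may assume that some point is good. Consider a maximal block of consecutive points that are not good; on it $\theta(z)z'=0$.

If the block lies between two good points, then $z$ is not monotone between them, so $z'$ has a zero there. If the block precedes or follows all good points, then $z'$ has a zero before the first or after the last good point, because $z$ has compact support. Replace each block by such a zero. The sum of the squared increments of $z'$ along the new points equals that of $\theta(z)z'$ along the old ones.

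(b) With $\theta_i:=\theta(z(r_i))$, we write
\[
\theta_{i+1}z'(r_{i+1})-\theta_iz'(r_i)=\theta_{i+1}\bigl(z'(r_{i+1})-z'(r_i)\bigr)+(\theta_{i+1}-\theta_i)z'(r_i).
\]
The first terms have $\ell^2$ norm at most $\sup|\theta|\var(z')$. We group the nonzero second terms according to the component $U$ of $\{z'\ne0\}$ that contains $r_i$. Since $z$ is monotone on $U$, treating the last index separately gives $\sum_{r_i\in U}|\theta_{i+1}-\theta_i|^2\le2\var(\theta)^2$. Since $z'$ vanishes at both endpoints of each $U$, we have $2\sum_U\max_U|z'|^2\le\var(z')^2$. This proves (b).

(c) We have $|p_1-p_2|^2\le2\bigl|\,p_1|p_1|-p_2|p_2|\,\bigr|$ for real $p_1,p_2$. Hence
\[
|z'(r_{i+1})-z'(r_i)|^2\le4\int_{r_i}^{r_{i+1}}|z'z''| ,
\]
and it suffices to sum over $i$.

(d) For $k>0$,
\[
\|\eta(\cdot+k)-\eta\|_{L^2(\R)}^2=\int_0^k\sum_{j\in\mathbb Z}|\eta(r+(j+1)k)-\eta(r+jk)|^2\,dr\le k\var(\eta)^2 .
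\]
So $\eta_\rho:=\rho^{-1}\int_0^\rho\eta(\cdot+k)\,dk$ satisfies $\|\eta-\eta_\rho\|_{L^2}\le\rho^{1/2}\var(\eta)$ and $\|\eta_\rho'\|_{L^2}\le\rho^{-1/2}\var(\eta)$. Now write $\int\eta v'=\int(\eta-\eta_\rho)v'-\int\eta_\rho'v$.
\end{proof}

\subsection{A family of seminorms}

Fix a closed ball $\mathcal O$ whose interior contains $\overline\Omega$. For $z\in C^1(\R^3)$ supported in $\mathcal O$, set
\[
[z]^2:=\sup_{|\nu|=1}\int_{\nu^\perp}\var\bigl(r\mapsto\partial_\nu z(x+r\nu)\bigr)^2\,dx .
\]
The integrand is lower semicontinuous in $x$, hence measurable. For $v\in H$ and $\delta\in(0,1]$, define
\[
|v|_\delta:=\inf_z\bigl(\|v-z\|+\delta^{3/4}[z]\bigr),
\]
where the infimum runs over all such $z$. This is a seminorm on $H$ with $|v|_\delta\le\|v\|$. In particular, it is continuous on $H$.

\begin{prop}\label{semi}
Assume {\rm(S)}. The following inequalities hold, with constants independent of $v$ and $\delta$:
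\begin{align}
|(I+\sigma\beta_1)^{-1}(v)|_\delta&\le|v|_\delta&&\text{for all }\sigma>0,\label{s1}\\
|f(v)|_\delta&\le(\sup|f'|+\var(f'))\,|v|_\delta&&\text{for }f\text{ Lipschitz},\ f(0)=0,\label{s2}\\
|\ell v|_\delta&\le C\|\ell\|_{C^{1,1/2}}\,|v|_\delta&&\text{for }\ell\in C^{1,1/2}(\overline\Omega),\label{s3}\\
|v|_\delta&\le C\omega_s(\delta)\|v\|_{H^s(\Omega)}&&\text{for }0<s\le2,\label{s4}\\
\|S_\delta v\|&\le C|v|_\delta .\label{s5}
\end{align}
\end{prop}

\begin{proof}
Let $(\varrho_n)$ be nonnegative mollifiers on $\R$. For a Lipschitz function $f$ with $f(0)=0$, put $f_n:=f*\varrho_n-(f*\varrho_n)(0)$. These functions are smooth, vanish at $0$, have the Lipschitz constant of $f$, and converge uniformly to $f$. Since $|\cdot|_\delta$ is continuous, it is enough to prove \eqref{s1} and \eqref{s2} for such regularizations.

\emph{Proof of \eqref{s1}.} The function $J:=(I+\sigma\beta_1)^{-1}$ is nondecreasing and $1$-Lipschitz, with $J(0)=0$. It inverts $r\mapsto r+\sigma\beta_1(r)$ on the image of $(a,b)$, and it is constant on the remaining half-lines, if any. By (S), it is therefore convex to the left of $r_*+\sigma\beta_1(r_*)$ and concave to the right.

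Consequently, the right derivative $\theta$ of $J$ takes values in $[0,1]$, and its superlevel sets are intervals. From $\theta=\int_0^1\mathbf 1_{\{\theta>k\}}\,dk$ we see that $J_n'=\theta*\varrho_n$ is an average, with respect to a probability measure, of characteristic functions of intervals. Lemma~\ref{oneD}(a) and Minkowski's inequality, applied on each line, give $[J_n(z)]\le[z]$. As $\|J_n(v)-J_n(z)\|\le\|v-z\|$, the claim follows.

\emph{Proof of \eqref{s2}.} We argue in the same way with Lemma~\ref{oneD}(b), noting that $\var(f_n')\le\var(f')$.

\emph{Proof of \eqref{s3}.} Extend $\ell$ to a function supported in $\mathcal O$ with a comparable $C^{1,1/2}$ norm. On each line, the suprema and the $2$-variations of $\ell$ and $\ell'$ are at most $C\|\ell\|_{C^{1,1/2}}$. Also,
\[
\sup|z|+\var(z)\le C\sup|z'|\le C\var(z').
\]
Thus \eqref{prod} yields $[\ell z]\le C\|\ell\|_{C^{1,1/2}}[z]$, which implies \eqref{s3}.

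\emph{Proof of \eqref{s4}.} Extend $v$ to $H^s(\R^3)$ and write $v=\sum_{j\ge0}v_j$. Here the Fourier transform of $v_0$ is the restriction of that of $v$ to the unit ball, and for $j\ge1$ that of $v_j$ is its restriction to the shell of radii $2^{j-1}$ and $2^j$. Let $\zeta$ be smooth, supported in $\mathcal O$ and equal to $1$ on $\Omega$. By Lemma~\ref{oneD}(c),
\[
[\zeta v_j]^2\le4\|\nabla(\zeta v_j)\|_{L^2(\R^3)}\|D^2(\zeta v_j)\|_{L^2(\R^3)}\le C2^{3j}\|v_j\|^2_{L^2(\R^3)} .
\]
Hence $|v_j|_\delta\le C\min\{1,\delta^{3/4}2^{3j/2}\}\|v_j\|_{L^2(\R^3)}$. By the Cauchy--Schwarz inequality,
\[
|v|_\delta^2\le C\|v\|_{H^s(\Omega)}^2\sum_{j\ge0}2^{-2js}\min\{1,\delta^{3/2}2^{3j}\}\le C\omega_s(\delta)^2\|v\|_{H^s(\Omega)}^2 .
\]

\emph{Proof of \eqref{s5}.} Since $S_\delta$ is a contraction, it suffices to show that $\|S_\delta z\|\le C\delta^{3/4}[z]$.

Each point of $\overline\Omega$ is the centre of an open ball $U$ with the following property: there is an orthonormal basis $\nu_1,\nu_2,\nu_3$ such that every line parallel to some $\nu_j$ meets $U\cap\Omega$ in an interval, possibly empty. This is clear at interior points. At a boundary point, choose the basis so that $\nu_j\cdot{\bf n}=1/\sqrt3$ for all $j$; a local defining function of $\Omega$ is then strictly monotone along these lines.

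Take a finite smooth partition of unity $(\chi_k)$ on $\overline\Omega$ subordinate to such balls, with bases $(\nu_{k,j})_j$. Given $v\in V$, extend it to $\R^3$ by an operator that is bounded both in $L^2$ and in $H^1$. Then
\[
\int_\Omega\nabla z\cdot\nabla v=\sum_{k,j}\int_{\R^3}\bigl(\chi_k\mathbf 1_\Omega\,\partial_{\nu_{k,j}}z\bigr)\,\partial_{\nu_{k,j}}v .
\]
On the lines parallel to $\nu_{k,j}$, the function $\chi_k\mathbf 1_\Omega$ has uniformly bounded variation. We apply \eqref{prod} and Lemma~\ref{oneD}(d) with $\rho=\delta^{1/2}$ on each line, and integrate over the lines. This gives
\[
\Bigl|\int_\Omega\nabla z\cdot\nabla v\Bigr|\le C[z]\bigl(\delta^{1/4}\|v\|_V+\delta^{-1/4}\|v\|\bigr).
\]
On the other hand, the definition of $R_\delta$ shows that, for all $u,v\in V$,
\begin{equation}\label{ident}
\delta\int_\Omega\nabla u\cdot\nabla v=(S_\delta u,v)+\delta\int_\Omega\nabla S_\delta u\cdot\nabla v .
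\end{equation}
With $u=z$ and $v=S_\delta z$ we obtain
\[
\|v\|^2+\delta\|\nabla v\|^2\le C\delta^{3/4}[z]\bigl(\|v\|+\delta^{1/2}\|\nabla v\|\bigr),
\]
and the claim follows.
\end{proof}

\begin{rmk}
The proofs of \eqref{s2}--\eqref{s5} do not involve $\beta$. In particular, $\|S_\delta y_0\|\le C\omega_s(\delta)$ whenever $y_0\in H^s(\Omega)$.
\end{rmk}

\subsection{The estimate beyond the order $1/2$}

We prove Theorem~\ref{thm3}. By \eqref{wh} and \eqref{wrep}, $w\in L^2(0,T;H^s(\Omega))$. We write the limit equation as
\[
\tau\dt y+\xi_1=F_1:=g+w-\beta_2(y)-\lambda\pi(y),\qquad\xi_1:=\xi-\beta_2(y)\in\beta_1(y).
\]
Let $t\in(0,T)$ be a time at which these relations hold and $y$ is differentiable in $H$. For small $k>0$ we have
\[
y(t)=\bigl(I+\tfrac k\tau\beta_1\bigr)^{-1}\bigl(y(t)+\tfrac k\tau\xi_1(t)\bigr),
\]
and
\[
y(t)+\tfrac k\tau\xi_1(t)=y(t-k)+\tfrac k\tau F_1(t)+o(k)\quad\text{in }H .
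\]
By \eqref{s1}, $|y(t)|_\delta\le|y(t-k)|_\delta+\frac k\tau|F_1(t)|_\delta+o(k)$. The function $t\mapsto|y(t)|_\delta$ is absolutely continuous. Hence, using \eqref{s2}--\eqref{s4}, we have a.e. in $(0,T)$
\[
\tau\frac d{dt}|y|_\delta\le|F_1|_\delta\le C\bigl(1+\|\lambda\|_{C^{1,1/2}}\bigr)|y|_\delta+C\omega_s(\delta)\|g+w\|_{H^s(\Omega)} .
\]
The Gronwall lemma and \eqref{s5} give
\begin{equation}\label{reg}
\|S_\delta y(t)\|\le C|y(t)|_\delta\le C\omega_s(\delta)\quad\text{for all }t\in[0,T],\ \delta\in(0,1].
\end{equation}

Next, the spectral theorem and the identity $\int_0^1x^2(1+\sigma x)^{-2}\,d\sigma=x^2/(1+x)$ show that
\[
\|S_\delta v\|^2+\delta\|\nabla S_\delta v\|^2=\int_0^1\|S_{\sigma\delta}v\|^2\,\frac{d\sigma}{\sigma^2},
\]
and that $v\in V$ whenever the integral is finite. As $s>1$, we have $\int_0^1\omega_s(\sigma\delta)^2\sigma^{-2}\,d\sigma\le C\omega_s(\delta)^2$. So \eqref{reg} implies that $y\in L^\infty(0,T;V)$ and
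\begin{equation}\label{reg2}
\|S_\delta y(t)\|^2+\delta\|\nabla S_\delta y(t)\|^2\le C\omega_s(\delta)^2 .
\end{equation}

Finally, subtracting the equations \eqref{red} and applying $P$, we obtain
\begin{equation}\label{diff}
B\dt e+\delta Ay_\delta=f_\delta:=P\bigl(\xi-\xi_\delta+\lambda\pi(y)-\lambda\pi(y_\delta)\bigr).
\end{equation}
We test by $e$ and use the monotonicity of $\beta$ and \eqref{ident}. This gives
\begin{align*}
\frac12\frac d{dt}(Be,e)+\delta\|\nabla e\|^2&\le L\|e\|^2-\delta\int_\Omega\nabla y\cdot\nabla e\\
&=L\|e\|^2-(S_\delta y,e)-\delta\int_\Omega\nabla S_\delta y\cdot\nabla e .
\end{align*}
Young's inequality, \eqref{reg2} and the Gronwall lemma complete the proof of Theorem~\ref{thm3}.

\subsection{The estimate on $\dt y_\delta$ and $w_\delta$}

We prove Corollary~\ref{cor}. Let $\tilde\beta$ be the continuous extension of $\beta|_K$ that is constant on each side of $K$. It is Lipschitz continuous, and under (S) its derivative has finite $2$-variation. We have
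\[
\tau\dt y=g+w-\tilde\beta(y)-\lambda\pi(y),
\]
and $S_\delta$ annihilates constants. For $s\le1$ we use \eqref{qs} and \eqref{qf}--\eqref{low}. For $s>1$ we use \eqref{s2}--\eqref{s5} and \eqref{reg}. In both cases we obtain
\begin{equation}\label{regt}
\|S_\delta y\|_{H^1(0,T;H)}\le C\omega_s(\delta).
\end{equation}
Moreover, $\|f_\delta\|\le C\|e\|$. The function $v:=y_\delta-R_\delta y=e+S_\delta y$ satisfies
\[
B\dt v+\delta Av=f_\delta+B\dt S_\delta y-S_\delta y,\qquad v(0)=0 .
\]
Testing by $\dt v$ yields $\|\dt v\|_{L^2(Q)}\le C\omega_s(\delta)$, and by \eqref{regt} the same bound holds for $\dt e$. It remains to note that $P(w_\delta-w)=-\mathcal N\dt e$ and that, by \eqref{red}, $|(w_\delta-w)_\Omega|\le C\|e\|$.

\section{Optimality of the rates}\label{optimal}

In this section $y_{0,\delta}=R_\delta y_0$.

\subsection{Two auxiliary bounds}

\begin{lem}\label{max}
If $y_0\in L^\infty(\Omega)$, $g\in L^2(0,T;L^\infty(\Omega))$ and $h\in L^2(0,T;H^{1/2}(\Gamma))$, then
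\[
\|y_\delta(t)\|_{L^\infty(\Omega)}\le e^{Lt/\tau}\bigl(\|y_0\|_{L^\infty(\Omega)}+Ct^{1/2}\bigr)\quad\text{for all }t\in[0,T],\ \delta\in[0,1].
\]
\end{lem}

\begin{proof}
By \eqref{unif}, \eqref{wh} and \eqref{wrep}, $w_\delta$ is bounded in $L^2(0,T;H^2(\Omega))$, hence in $L^2(0,T;L^\infty(\Omega))$. Let $k$ solve
\[
\tau k'=Lk+\|g+w_\delta\|_{L^\infty(\Omega)},\qquad k(0)=\|y_0\|_{L^\infty(\Omega)} .
\]
Then $k$ satisfies the asserted bound. We have $\xi_\delta\ge0$ where $y_\delta>k$. So testing \eqref{p2} by $(y_\delta-k)^+$ gives
\[
\frac\tau2\frac d{dt}\|(y_\delta-k)^+\|^2\le L\|(y_\delta-k)^+\|^2 .
\]
Thus $y_\delta\le k$, and similarly $y_\delta\ge-k$.
\end{proof}

\begin{lem}\label{lower}
Suppose that $\|\xi_\delta-\xi\|\le C\|e\|$ a.e. in $(0,t_0)$. Let $\varphi\in C_c^1(0,t_0)$ be nonnegative with integral $1$, and set $\bar y:=\int_0^{t_0}\varphi y\,dt$. Then
\[
\|S_\delta\bar y\|\le C_\varphi\|y_\delta-y\|_{L^2(Q)},
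\]
with $C_\varphi$ independent of $\delta$.
\end{lem}

\begin{proof}
Applying $R_\delta$ to \eqref{diff} gives $S_\delta y=R_\delta f_\delta-R_\delta B\dt e-S_\delta e$. Multiply by $\varphi$, integrate in time, and move the time derivative onto $\varphi$.
\end{proof}

We have two ways of bounding $\|S_\delta u\|$ from below. First, for $u\in H$ and $\psi\in W$,
\begin{equation}\label{test}
\delta(u,A\psi)=(S_\delta u,\psi+\delta A\psi)\le\|S_\delta u\|\bigl(\|\psi\|+\delta\|A\psi\|\bigr).
\end{equation}
Second, for $u\in H^2(\Omega)$,
\begin{equation}\label{layer}
\|\dn u\|_{L^2(\Gamma)}\le C\bigl(\delta^{-3/4}\|S_\delta u\|+\delta^{1/4}\|u\|_{H^2(\Omega)}\bigr).
\end{equation}
To check \eqref{layer}, let $v:=S_\delta u$, so that $\dn v=\dn u$. The trace, interpolation and Young inequalities give
\[
\|\dn v\|_{L^2(\Gamma)}\le C\|v\|^{1/4}\|v\|_{H^2(\Omega)}^{3/4}\le C\bigl(\delta^{-3/4}\|v\|+\delta^{1/4}\|v\|_{H^2(\Omega)}\bigr).
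\]
Since $AR_\delta u=v/\delta$, elliptic regularity yields $\|v\|_{H^2(\Omega)}\le C(\|u\|_{H^2(\Omega)}+\delta^{-1}\|v\|)$, and \eqref{layer} follows.

\subsection{Sharpness for each value of $s$}

We prove Theorem~\ref{thm4}(i). Let $Y:=H^s(\Omega)\cap L^\infty(\Omega)$. We claim that, for $\delta=4^{-n}$ and $n$ large,
\begin{equation}\label{opnorm}
\|S_\delta\|_{\mathcal L(Y,H)}\ge c\,\omega_s(\delta).
\end{equation}

If $s<3/2$, fix a nonzero $\chi\in C_c^\infty(\Omega)$ and take $u:=\delta^{s/2}\chi\sin(x_1/\sqrt\delta)$. Then $\|u\|_{H^k(\Omega)}\le C\delta^{(s-k)/2}$ for $k=0,1,2$, so $\|u\|_Y\le C$ by interpolation. Moreover, $\delta\|\nabla u\|^2\ge c\delta^s$. Thus \eqref{test} with $\psi=u$ gives $\|S_\delta u\|\ge c\delta^{s/2}$.

If $s>3/2$, we apply \eqref{layer} to a fixed smooth $u$ with $\dn u\not\equiv0$.

If $s=3/2$, fix $\Theta\in C^\infty([0,\infty))$ supported in $[0,1]$, with $\Theta'(0)=1$. Choose $j_0$ such that $\operatorname{dist}(\cdot,\Gamma)$ is smooth in $\overline\Omega$ within distance $2^{-j_0}$ of $\Gamma$, and set
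\[
u_j:=2^{-j}\Theta\bigl(2^j\operatorname{dist}(\cdot,\Gamma)\bigr),\qquad u:=\sum_{j=j_0}^nu_j .
\]
Then $\|u_j\|_{H^k(\Omega)}\le C2^{j(k-3/2)}$ for $k=1,2$. After extension to $\R^3$, for $i\le j$ we have
\[
|(u_i,u_j)_{H^{3/2}}|\le\|u_i\|_{H^2}\|u_j\|_{H^1}\le C2^{(i-j)/2}.
\]
Therefore $\|u\|_Y\le Cn^{1/2}$. On the other hand, $\delta^{1/4}\|u\|_{H^2(\Omega)}\le C$ and $|\dn u|=n-j_0+1$. So \eqref{layer} gives $\|S_\delta u\|\ge cn\delta^{3/4}$, and \eqref{opnorm} is proved in all cases.

By the Banach--Steinhaus theorem there is $y_0\in Y$ such that $\|S_\delta y_0\|/(\gamma(\delta)\omega_s(\delta))$ is unbounded along $\delta=4^{-n}$. Choose $\kappa>0$ such that $\beta$ and $\pi$ are smooth on a neighbourhood of $[-\kappa,\kappa]$. Multiplying $y_0$ by a constant, we may assume that $\|y_0\|_{L^\infty(\Omega)}<\kappa$.

Set $g:=\beta(y_0)+\lambda\pi(y_0)$. Smooth functions act by composition on $H^s\cap L^\infty$ (see \cite[Chapter~5]{RS}), so $g\in Y$. The limit problem is solved by $y\equiv y_0$, $w=0$. By Lemma~\ref{max}, $|y_\delta|\le\kappa$ on a time interval $(0,t_0)$ independent of $\delta$. Lemma~\ref{lower} then gives $\|S_\delta y_0\|\le C\|y_\delta-y\|_{L^2(Q)}$, which proves (i).

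\subsection{The boundary layer}

We prove Theorem~\ref{thm4}(ii). Choose $\kappa>\|y_0\|_{L^\infty(\Omega)}$ with $K:=[-\kappa,\kappa]\subset(a,b)$. By (S), $\beta$ is Lipschitz continuous on $K$. By Lemma~\ref{max}, all the solutions take values in $K$ up to some time $t_0>0$. Hence \eqref{regt} holds with $s=2$ and with $t_0$ in place of $T$. Consequently,
\[
\|S_\delta(y(t)-y_0)\|\le Ct^{1/2}\delta^{3/4}\quad\text{for }t\le t_0 .
\]
By \eqref{layer}, $\|S_\delta y_0\|\ge c\delta^{3/4}$ for small $\delta$. If $\varphi$ is supported close enough to $t=0$, we infer that $\|S_\delta\bar y\|\ge\frac c2\delta^{3/4}$. Lemma~\ref{lower} concludes the proof.

\subsection{The role of the structural condition}

We prove Theorem~\ref{thm4}(iii). Choose a compact interval $I_0\subset\R\setminus\{0\}$ and an open disc $D\subset\R^2$ with $I_0\times D\subset\Omega$. Choose also disjoint intervals $I_k\subset I_0$, $k\ge1$, of lengths $\ell_k\in(0,1]$.

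Let $\Psi\not\equiv0$ be smooth and $1$-periodic, vanishing near the integers, with $|\Psi'''|\le1$. Take $\rho_k:=\ell_k/n_k$, where the integer $n_k$ is so large that
\begin{equation}\label{choice}
\gamma(\rho_k^2)\le2^{-k}\ell_k/k .
\end{equation}
We define
\[
\Psi_k(r):=\mathbf 1_{I_k}(r)\,\Psi\Bigl(\frac{r-\inf I_k}{\rho_k}\Bigr),\qquad\phi:=\sum_{k\ge1}2^{-k}\rho_k^{3+\alpha}\Psi_k'',\qquad\beta(r):=2r+\phi(r).
\]
The $k$-th term of the series for $\phi'$ has modulus at most $2^{-k}$ and $C^{0,\alpha}$ norm at most $C2^{-k}$. So $\phi\in C^1_c(\R)$, $|\phi'|\le1$, $\beta(0)=0$, and $\beta$ has the required properties.

Let $Z(r,t)$ solve
\[
\tau\dt Z+2Z+\phi(r+Z)=0,\qquad Z(r,0)=0 .
\]
Both $Z$ and $\dt Z$ are of class $C^1$. We set
\[
y:=x_1+Z(x_1,t),\qquad w:=\int_0^{x_1}(x_1-r)\,\dt Z(r,t)\,dr,\qquad g:=2x_1-w,\qquad h:=\dn w .
\]
Then $\Delta w=\dt y$ and $\tau\dt y+\beta(y)=2x_1=g+w$. So $(y,w,\beta(y))$ solves the limit problem with $y_0=x_1$. Since $w\in C^0([0,T];C^3(\overline\Omega))$, the data satisfy $(\mathrm H_2)$.

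We can write $\phi(r+Z)=\phi(r)+\theta Z$ with $|\theta|\le1$. Solving the resulting linear equation, we find
\[
Z(r,t)=-m(r,t)\phi(r),\qquad m(r,t)\ge\tfrac13\bigl(1-e^{-3t/\tau}\bigr).
\]
Fix $\varphi$ as in Lemma~\ref{lower}, with $t_0=T$. Then $\bar y=x_1-\bar m(x_1)\phi(x_1)$, where $\bar m\ge c$.

Take $\delta:=\rho_k^2$ and $\psi:=\Psi_k(x_1)\chi(x_2,x_3)$, where $\chi\in C_c^\infty(D)$ has integral $1$. We have $\|\psi\|+\delta\|A\psi\|\le C$. Since $\int_D\Delta\chi=0$ and $\int_\R r\Psi_k''(r)\,dr=0$,
\[
\delta(\bar y,A\psi)=\rho_k^2\int_{I_k}\bar m\,\phi\,\Psi_k''\ge c\,2^{-k}\rho_k^{5+\alpha}\int_{I_k}|\Psi_k''|^2\ge c\,2^{-k}\ell_k\,\rho_k^{1+\alpha},
\]
with $c$ independent of $k$. Lemma~\ref{lower}, \eqref{test} and \eqref{choice} now give
\[
\|y_\delta-y\|_{L^2(Q)}\ge c\,k\,\gamma(\delta)\,\delta^{(1+\alpha)/2}\qquad\text{for }\delta=\rho_k^2 .
\]
As $\rho_k\to0$, this completes the proof of Theorem~\ref{thm4}.

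\begin{thebibliography}{99}

\bibitem{BCST} E.~Bonetti, P.~Colli, L.~Scarpa, G.~Tomassetti, Bounded solutions and their asymptotics for a doubly nonlinear Cahn--Hilliard system, Calc. Var. Partial Differential Equations {\bf59} (2020); arXiv:1908.02079.

\bibitem{BCT} E.~Bonetti, P.~Colli, G.~Tomassetti, A non-smooth regularization of a forward-backward parabolic equation, Math. Models Methods Appl. Sci. {\bf27} (2017), 641--661.

\bibitem{BLS} G.~Bourdaud, M.~Lanza de Cristoforis, W.~Sickel, Superposition operators and functions of bounded $p$-variation, Rev. Mat. Iberoamericana {\bf22} (2006), 455--487.

\bibitem{BM} G.~Bourdaud, Y.~Meyer, Fonctions qui op\`erent sur les espaces de Sobolev, J. Funct. Anal. {\bf97} (1991), 351--360.

\bibitem{Bre} H.~Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, Amsterdam, 1973.

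\bibitem{BST} Bui Le Trong Thanh, F.~Smarrazzo, A.~Tesei, Passage to the limit over small parameters in the viscous Cahn--Hilliard equation, J. Math. Anal. Appl. {\bf420} (2014), 1265--1300.

\bibitem{CH} J.~W.~Cahn, J.~E.~Hilliard, Free energy of a nonuniform system. I. Interfacial free energy, J. Chem. Phys. {\bf28} (1958), 258--267.

\bibitem{CFS1} P.~Colli, T.~Fukao, L.~Scarpa, The Cahn--Hilliard equation with forward-backward dynamic boundary condition via vanishing viscosity, arXiv:2106.01010.

\bibitem{CFS2} P.~Colli, T.~Fukao, L.~Scarpa, A Cahn--Hilliard system with forward-backward dynamic boundary condition and non-smooth potentials, arXiv:2208.00664.

\bibitem{CS} P.~Colli, L.~Scarpa, From the viscous Cahn--Hilliard equation to a regularized forward-backward parabolic equation, Asymptot. Anal. {\bf99} (2016), 183--205; arXiv:1605.03857.

\bibitem{KNP} N.~Kenmochi, M.~Niezg\'odka, I.~Paw\l ow, Subdifferential operator approach to the Cahn--Hilliard equation with constraint, J. Differential Equations {\bf117} (1995), 320--356.

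\bibitem{Kuz} N.~N.~Kuznetsov, Accuracy of some approximate methods for computing the weak solutions of a first-order quasi-linear equation, USSR Comput. Math. Math. Phys. {\bf16} (1976), 105--119.

\bibitem{LM} J.-L.~Lions, E.~Magenes, \emph{Non-homogeneous boundary value problems and applications}, Vol.~I, Springer, Berlin, 1972.

\bibitem{MZ} A.~Miranville, S.~Zelik, Robust exponential attractors for Cahn--Hilliard type equations with singular potentials, Math. Methods Appl. Sci. {\bf27} (2004), 545--582.

\bibitem{NC} A.~Novick-Cohen, On the viscous Cahn--Hilliard equation, in \emph{Material instabilities in continuum mechanics and related mathematical problems}, Oxford University Press, 1988, 329--342.

\bibitem{NP} A.~Novick-Cohen, R.~L.~Pego, Stable patterns in a viscous diffusion equation, Trans. Amer. Math. Soc. {\bf324} (1991), 331--351.

\bibitem{Osw} P.~Oswald, On the boundedness of the mapping $f\to|f|$ in Besov spaces, Comment. Math. Univ. Carolin. {\bf33} (1992), 57--66.

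\bibitem{RS} T.~Runst, W.~Sickel, \emph{Sobolev spaces of fractional order, Nemytskij operators, and nonlinear partial differential equations}, de Gruyter, Berlin, 1996.

\bibitem{Sav} G.~Savar\'e, On the regularity of the positive part of functions, Nonlinear Anal. {\bf27} (1996), 1055--1074.

\bibitem{Tom} G.~Tomassetti, Some remarks on a viscous regularization of the nonlinear diffusion equation, arXiv:1505.07993.

\end{thebibliography}

\end{document}
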